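\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\VV{\mathbb V}
\def\YY{\mathcal Y}
\def\HH{\mathcal H}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\newenvironment{xpl}{\medskip\noindent{\bf Example.}}{\hfill$\diamondsuit$\medskip}

\begin{document}
\title{Harmonic Spinors, Connected Sums, and the Yamabe Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Ishida--LeBrun formula for the Yamabe invariant of a connected sum of complex surfaces. It uses neither the Seiberg--Witten equations nor the Bauer--Furuta invariant and its gluing theorem. The proof covers up to three surfaces, and four surfaces whose total $b_+$ is $12$ mod $16$. The original statement also allows four surfaces whose total $b_+$ is $4$ mod $16$. We do not prove that case. We show that its published proof rests on a Bauer--Furuta invariant which is in fact zero.
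\end{abstract}

\section{Introduction}

Every conformal class $\gamma$ on a closed $4$-manifold $M$ contains a unit-volume metric of least total scalar curvature, and this metric has constant scalar curvature \cite{lp}. The supremum of these constants is the {\em Yamabe invariant}
$$\YY(M)=\sup_\gamma\inf_{g\in\gamma}\frac{\int_M s_g\,d\mu_g}{\left(\int_M d\mu_g\right)^{1/2}} .$$
Lower bounds for $\YY(M)$ come from constructing metrics. Upper bounds are harder, since they must hold for every conformal class. LeBrun \cite{lno,lky} obtained sharp ones for K\"ahler surfaces from the Seiberg--Witten invariant. Ishida and LeBrun \cite{il} extended the calculation to connected sums, where that invariant vanishes, by means of its stable cohomotopy refinement \cite{bf,bauer}. The purpose of this article is to prove their formula by more elementary means.

\begin{main}\label{A}
Suppose that $X_1,\dots,X_m$, $1\le m\le4$, are minimal compact complex surfaces with $b_1(X_j)=0$ and $b_+(X_j)\equiv3\bmod4$. If $m=4$, suppose also that
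\begin{equation}\label{cong}
\textstyle\sum_{j=1}^4 b_+(X_j)\equiv12\bmod16 .
\end{equation}
If $N$ is a closed oriented $4$-manifold with $b_+(N)=0$ and $\YY(N)\ge0$, then $M=X_1\#\cdots\#X_m\#N$ satisfies
$$\YY(M)=-4\pi\sqrt{2\textstyle\sum_{j=1}^m c_1^2(X_j)} .$$
\end{main}

The condition $\YY(N)\ge 0$ holds whenever $N$ has a metric of non-negative scalar curvature.

In \cite[Theorem A]{il}, the congruence (\ref{cong}) is replaced by $\sum b_+(X_j)\equiv4\bmod8$. {\em Our theorem therefore falls short of the published statement in one case, namely $m=4$ with $\sum b_+(X_j)\equiv4\bmod16$.} The published proof does not establish this case either. It quotes Bauer's non-vanishing theorem \cite[Corollary 1.6, Proposition 4.5]{bauer}, and the congruence in that theorem, still quoted in \cite{kkny}, needs correcting:

\begin{main}\label{B}
Let $X_1,\dots,X_4$ and $N$ be as above, except that $\sum b_+(X_j)\equiv4\bmod16$. Then the Bauer--Furuta invariant of $M$ vanishes for every spin$^c$ structure which restricts on each $X_j$ to the canonical structure or its conjugate.
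\end{main}

I do not know whether the formula of Theorem \ref{A} holds for these manifolds.

\begin{xpl}
A double plane $X$ with a smooth octic branch curve has $b_+=7$ and $c_1^2=2$. Four copies have total $b_+=28$, so $\YY(X\#X\#X\#X)=-16\pi$. The manifold $X\#X\#K3\#K3$ has $b_+=20$, and falls under Theorem \ref{B}.
\end{xpl}

The known route to Theorem \ref{A} requires the compactness theory of the monopole map, the resulting cohomotopy class, its value on K\"ahler surfaces, and a gluing theorem. Bauer proves the last of these with three successive homotopies, controlled by pointwise bounds and weighted elliptic estimates; see \cite{man,tomlin} for later gluing theorems.

Here we keep the Dirac equation and drop the curvature equation. The connection is instead given by an explicit finite-rank formula in the spinor, chosen to contribute a sum of squares to the Weitzenb\"ock identity. Compactness then follows from Rellich's theorem. The formula can be supported away from the necks of a connected sum, so gluing involves only the linear Dirac operator. On K\"ahler surfaces it can be switched off altogether, which leaves an explicit quadratic map.

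Several ideas are borrowed. The rotation of necks in \S\ref{glue} is Bauer's \cite{bauer}, and the change of sign used there on K\"ahler surfaces is Witten's \cite{witten}. The finite-dimensional reduction in \S\ref{top} is the Leray--Schauder method, as in \cite[\S2]{bf}. Spin bordism and $e$-invariants of monopole moduli spaces were used by Sasahira \cite{sas} and by Furuta and Kametani \cite{fk}. The inequality of Proposition \ref{ineq} is of the kind introduced by LeBrun in \cite{lpert}. Our only appeal to gauge theory in proving Theorem \ref{A} is to Donaldson's diagonalization theorem, which is applied to $N$, as it is in \cite{il}.

\section{Harmonic Spinors}\label{spinors}

Let $Y$ be a closed oriented $4$-manifold, possibly disconnected, with a spin$^c$ structure. Denote the spinor bundles by $\VV_\pm$ and the determinant line bundle by $L$. Put $b=b_+(Y)$, and fix a basis of a maximal positive subspace of $H^2(Y,\RR)$.

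A {\em background} consists of a metric $g$, a unitary connection $A_0$ on $L$, and closed $2$-forms $\theta_1,\dots,\theta_b$ representing this basis. We set $\rho=iF_{A_0}$, so that $[\rho]=2\pi c_1(L)$, and for a $2$-form $\sigma$ we write
$$h(\sigma)=\Big(\int\sigma\wedge\theta_1,\dots,\int\sigma\wedge\theta_b\Big)\in\RR^b .$$
The orthogonal complement of a maximal positive subspace is negative definite. Hence $h$ is injective on the space $\HH^+_g$ of self-dual harmonic forms.

A section $\Phi$ of $\VV_+$ determines a real self-dual form $\sigma(\Phi)$ by the rule $\sigma(\Phi)\wedge\psi=\frac12\langle i\psi\cdot\Phi,\Phi\rangle\,d\mu$, for all real $2$-forms $\psi$. For any unitary connection $A$ on $L$,
\begin{equation}\label{point}
|\sigma(\Phi)|=|\Phi|^2/\sqrt2,\qquad|\nabla\sigma(\Phi)|\le C|\Phi|\,|\nabla_A\Phi| ,
\end{equation}
with $C$ universal. Writing $A=A_0+ia$, and $\|\cdot\|$ for the $L^2$ norm, the Weitzenb\"ock formula \cite{morgan} reads
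\begin{equation}\label{wb}
\|D_A\Phi\|^2=\|\nabla_A\Phi\|^2+\frac14\int s|\Phi|^2d\mu+\int\sigma(\Phi)\wedge(da-\rho).
\end{equation}

\begin{defn}
A {\bf coupling} is a finite sum $T=\sum a_i\otimes a_i$, where the $a_i$ are smooth real $1$-forms. We write $T'\ge T$ if $T'-T$ is a coupling. For $\Phi\ne0$ in $L^2_1(\VV_+)$, set
$$a_T(\Phi)=\frac1{\|\Phi\|^2}\sum_i\Big(\int\sigma(\Phi)\wedge da_i\Big)a_i ,$$
$$f_T(\Phi)=\Big(D_{A_0+ia_T(\Phi)}\Phi,\ h(\sigma(\Phi))\Big)\in L^2(\VV_-)\oplus\RR^b .$$
We call $\Phi$ {\bf $T$-harmonic} if the first component of $f_T(\Phi)$ vanishes.
\end{defn}

This condition is unchanged by rescaling $\Phi$. A $T$-harmonic spinor is smooth, because it solves a linear Dirac equation with smooth coefficients. If it has $\|\Phi\|=1$, then (\ref{wb}) becomes
\begin{equation}\label{key}
\|\nabla_A\Phi\|^2+\frac14\int s|\Phi|^2d\mu+\sum_i\Big(\int\sigma(\Phi)\wedge da_i\Big)^2=\int\sigma(\Phi)\wedge\rho .
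\end{equation}
Thus a large coupling forces $\sigma(\Phi)$ to be nearly closed. To make this precise, call a sequence of couplings {\em exhausting} if $T_n\ge n\sum_{i\le n}a_i\otimes a_i$, for some sequence $a_1,a_2,\dots$ whose exterior derivatives span a $C^0$-dense subspace of the exact $2$-forms.

\begin{prop}\label{limit}
Consider a smoothly convergent sequence of backgrounds, with limit metric $g$, and an exhausting sequence $T_n$. Let $\Phi_n$ be $T_n$-harmonic for the $n^{th}$ background, with $\|\Phi_n\|=1$. Then a subsequence of $\sigma(\Phi_n)$ converges in $L^1$ to a non-zero form $\sigma\in\HH^+_g$, and
$$\int s|\sigma|\,d\mu\le4\pi\sqrt2\;c_1(L)\cdot[\sigma].$$
\end{prop}

\begin{proof}
The first and third terms of (\ref{key}) are non-negative, and the other two are bounded. So all four are bounded. By (\ref{point}), the forms $\sigma(\Phi_n)$ are bounded in the Sobolev space $L^1_1$, and Rellich's theorem gives a subsequence converging in $L^1$. The limit $\sigma$ is self-dual, and $\int|\sigma|\,d\mu=1/\sqrt2$.

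For each $i$, the numbers $n(\int\sigma(\Phi_n)\wedge da_i)^2$ are bounded, so $\int\sigma\wedge da_i=0$. Hence $\sigma$ is weakly closed. Being self-dual, it is also weakly co-closed, and so is smooth and harmonic. Finally, discard the first and third terms of (\ref{key}), substitute $|\Phi_n|^2=\sqrt2|\sigma(\Phi_n)|$, and pass to the limit.
\end{proof}

Call $T$ {\em sufficient} for a background if $f_{T'}$ is nowhere zero for every $T'\ge T$.

\begin{cor}\label{suff}
Given a smooth path of backgrounds and an exhausting sequence $T_n$, the coupling $T_n$ is sufficient along the whole path when $n$ is large.
\end{cor}

\begin{proof}
Otherwise Proposition \ref{limit} would produce, for some background on the path, a non-zero $\sigma\in\HH^+_g$ with $h(\sigma)=0$.
\end{proof}

We will deform $f_T$ within the following class of maps.

\begin{defn}
Let $E$ and $F$ be complex Hilbert spaces, and $S\subset E$ the unit sphere. A map $f=(\ell+c,k):S\to F\oplus\RR^b$ is {\bf admissible} if
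\begin{itemize}
\item $\ell:E\to F$ is a complex-linear Fredholm operator;
\item $(c,k)$ is continuous, with relatively compact image; and
\item $f$ is nowhere zero and $S^1$-equivariant, the action on $\RR^b$ being trivial.
\end{itemize}
In an {\bf admissible homotopy}, $\ell$ varies continuously in norm, and $(c,k)$ satisfies the same conditions on $S\times[0,1]$.
\end{defn}

Take $E=L^2_1(\VV_+)$, with any fixed Hilbert norm inducing its topology, and $F=L^2(\VV_-)$. We identify the spinor bundles of different metrics in the usual way. Then $f_T$ is admissible whenever it is nowhere zero, with $\ell=D_{A_0}$ and $c(\Phi)=\frac i2a_T(\Phi)\cdot\Phi$. Indeed, $a_T(\Phi)$ stays in a bounded subset of a finite-dimensional space of smooth forms, and the inclusion $L^2_1\subset L^2$ is compact.

Two sufficient couplings $T,T'$ are joined to $T+T'$ by segments of sufficient couplings, and two backgrounds are joined by a segment. By Corollary \ref{suff}, all the maps $f_T$ with $T$ sufficient therefore lie in one admissible homotopy class. We denote it by $[Y]$.

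\section{A Borsuk--Ulam Theorem}\label{top}

Let $r_1,\dots,r_m$ be odd positive integers, and put $d=\sum(1+r_j)$ and $b=2d-m$. Let $q:\CC^d\to\RR^b$ be the product of the maps
$$q_j:\CC\oplus\CC^{r_j}\to\RR\oplus\CC^{r_j},\qquad q_j(z_j,w_j)=(|z_j|^2-|w_j|^2,\ \bar z_jw_j).$$
It is $S^1$-invariant and vanishes only at the origin. Let $v_0=((1,0),\dots,(1,0))\in\RR^b$. By the {\em ray} of a vector $v\ne0$ in $\RR^b$ we mean the set of points $(0,tv)$, $t>0$. Throughout this section we assume that
\begin{equation}\label{hyp}
m\le3,\qquad\mbox{or}\qquad m=4\ \mbox{ and }\ d\equiv0\bmod8 .
\end{equation}

We need two classical facts about the Hopf class $\eta$, which is the framed bordism class of the non-bounding framed circle.
\begin{itemize}
\item[(i)] The classes $1,\eta,\eta^2$ are non-zero in spin bordism \cite{kirby}.
\item[(ii)] If a framed $3$-manifold $\Sigma$ represents $\eta^3$, and $W$ is a spin null-bordism of $\Sigma$, then the Pontryagin number of $W$ relative to the framing satisfies $p_1(W,\Sigma)\equiv24\bmod48$.
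\end{itemize}
Fact (ii) holds because $p_1(W,\Sigma)/48$ mod $\ZZ$ is, up to sign, the real $e$-invariant. This invariant is injective on $\pi^s_3\cong\ZZ_{24}$, where $\eta^3$ has order two \cite{adams,as,toda}.

\begin{prop}\label{finite}
Define $\gamma_0(y,x)=(y,q(x))\in\CC^n\oplus\RR^b$ on the unit sphere of $\CC^n\oplus\CC^d$. Any map homotopic to $\gamma_0$ through nowhere-zero equivariant maps meets the ray of $v_0$.
\end{prop}

\begin{proof}
Such maps are sections of $\xi=nH\oplus\RR^b$ over $\PP=\CC\PP_{n+d-1}$, where $H$ is the hyperplane bundle. Put $\bar\xi=\xi/\RR v_0$. The section $\gamma_0$ meets the ray along the $(m-1)$-torus
$$\Sigma=\{y=0,\ w_1=\dots=w_m=0,\ |z_1|=\dots=|z_m|\},$$
which lies in the affine chart $\mathbb A=\{z_1\ne0\}$. Trivialize $H$ and $T\PP$ over $\mathbb A$ by setting $z_1=1$. Up to positive factors, the projection of $\gamma_0$ to $\bar\xi$ then agrees to first order along $\Sigma$ with
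$$\big(y,\ w_1,\ (|z_j|^2-1,\ \bar z_jw_j)_{j=2,\dots,m}\big).$$
So $\Sigma$ is cut out transversely, and is framed as a product of $m-1$ circles. The framing of the $j^{th}$ circle differs from the bounding one by the loop $z\mapsto\bar zI$ in $U(r_j)$. This loop generates $\pi_1(SO)$, since $r_j$ is odd. Thus $\Sigma$ represents $\eta^{m-1}$.

Suppose that some homotopy ends at a section which misses the ray. After a small perturbation, the points of $\PP\times[0,1]$ sent to the ray form a compact $m$-manifold $W$, with boundary $\Sigma$ and normal bundle $\bar\xi$. Since $T\PP\oplus\CC\cong(n+d)H$, the stable tangent bundle of $W$ is the pull-back of $dH$. The framing of $\Sigma$ comes from a trivialization of this bundle over the contractible set $\mathbb A$. As $d$ is even, $dH$ is spin, and so $W$ is a spin null-bordism of $\Sigma$. For $m\le3$ this contradicts (i).

For $m=4$, let $\lambda\in H^2(W,\Sigma)$ be the pull-back of $c_1(H)\in H^2(\PP,\mathbb A)$. Then
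\begin{equation}\label{pont}
p_1(W,\Sigma)=d\,\lambda^2 .
\end{equation}
By Wu's formula, $\lambda^2$ is even. Hence $p_1(W,\Sigma)$ is divisible by $16$, which contradicts (ii).
\end{proof}

Call an admissible map a {\em model} if there is an orthogonal splitting $E=E'\oplus\CC^d$ for which $k(\Phi',x)=q(x)$, and $\ell$ has index $d$ and vanishes on $\CC^d$.

\begin{prop}\label{rays}
A map which is admissibly homotopic to a model meets the ray of every non-zero $v\in\RR^b$.
\end{prop}

\begin{proof}
Suppose that the map misses the ray of $v$. We may then deform its second component linearly to the constant $-v$, and then through non-zero constants to $-v_0$. This gives an admissible homotopy $f_t=(\ell_t+c_t,k_t)$ in which $f_0$ is a model and $k_1\equiv-v_0$.

There is a $\delta>0$ with $|f_t|\ge\delta$ for all $t$. Otherwise $f_t(\Phi)\to0$ along a sequence on which $t$ and $c_t(\Phi)$ converge. The Fredholm property then makes a subsequence of the $\Phi$ converge in $S$, to a zero.

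Choose a complex subspace $F_0\subset F$, of finite dimension $n\ge1$, which is transverse to every $\ell_t$ and whose orthogonal projection $P$ satisfies $|c_t-Pc_t|<\delta$. The spaces $E_t=\ell_t^{-1}(F_0)$ form a trivial Hermitian bundle of rank $n+d$ over $[0,1]$. On their unit spheres, $(\ell_t+Pc_t,k_t)$ is a homotopy of nowhere-zero equivariant maps to $F_0\oplus\RR^b$. At $t=1$ it misses the ray of $v_0$.

At $t=0$ we have $E_0=\CC^n\oplus\CC^d$, and the map has the form $(\phi(y,x),q(x))$. Such a map is nowhere zero exactly when $\phi$ is non-zero on the sphere $\{x=0\}$. Any two equivariant maps $S^{2n-1}\to\CC^n-\{0\}$ are equivariantly homotopic, being sections of a bundle over $\CC\PP_{n-1}$ with $(2n-2)$-connected fiber. So $\phi(y,0)$ is homotopic to $y$. Extend this homotopy in any way to an equivariant homotopy from $\phi(y,x)$ to $y$. This deforms our map to $\gamma_0$, in contradiction to Proposition \ref{finite}.
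\end{proof}

\section{K\"ahler Surfaces and Connected Sums}\label{glue}

Let $X_j$, $N$ and $M$ be as in Theorem \ref{A}, and set
$$Y=X_1\sqcup\dots\sqcup X_m\sqcup N .$$
Each $X_j$ admits a K\"ahler metric, since $b_1$ is even \cite{bhpv}. Its geometric genus $r_j$ is odd, because $b_+(X_j)=1+2r_j$. In the notation of \S\ref{top} we have $b_+(Y)=2d-m$, so (\ref{cong}) is precisely the condition $d\equiv0\bmod8$ in (\ref{hyp}).

Give $X_j$ its canonical spin$^c$ structure, for which $\VV_+=\Lambda^{0,0}\oplus\Lambda^{0,2}$ and $c_1(L)=c_1(X_j)$. By Donaldson's theorem \cite{don}, the negative definite intersection form of $N$ is diagonalizable over $\ZZ$. So we may give $N$ a spin$^c$ structure whose Chern class $\varepsilon$ has $\varepsilon^2=-b_2(N)$. Its Dirac operator has index $(\varepsilon^2+b_2(N))/8=0$.

Choose a background which on each $X_j$ consists of a unit-volume K\"ahler metric, the Chern connection, and a basis of $\HH^+$. On $X_j$, the operator $D_{A_0}=\sqrt2(\bar\partial+\bar\partial^*)$ has kernel $\CC\oplus\HH^{0,2}\cong\CC\oplus\CC^{r_j}$, and has no cokernel since $b_1=0$. Thus $D_{A_0}$ has index $d$ on $Y$, and its kernel contains a distinguished copy of $\CC^d$. We give $E$ the norm $(\|\Phi\|^2+\|D_{A_0}\Phi\|^2)^{1/2}$.

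For $\alpha\in\Omega^{0,0}$ and $\beta\in\Omega^{0,2}$ on $X_j$, one has \cite{morgan}
$$\sigma(\alpha+\beta)=\tfrac12(|\alpha|^2-|\beta|^2)\,\omega_j+\sigma'' .$$
Here $\omega_j$ is the K\"ahler form, and $\sigma''$ is a real form of type $(2,0)+(0,2)$ whose $(0,2)$-part is a fixed non-zero multiple of $\bar\alpha\beta$. We choose the basis of $\HH^+$ so that the part of $h\circ\sigma$ belonging to $X_j$ is
\begin{equation}\label{hj}
\big(\|\alpha\|^2-\|\beta\|^2,\ \Pi(\bar\alpha\beta)\big),
\end{equation}
where $\Pi$ is the projection to $\HH^{0,2}$. Then $h\circ\sigma=q$ on $\CC^d$.

\begin{prop}\label{kahler}
The class $[Y]$ contains a model.
\end{prop}

\begin{proof}
Say that a $1$-form $a$ on $X_j$ is of the {\em first kind} if $a=d^c\varphi=i(\bar\partial-\partial)\varphi$ for a real function $\varphi$, and of the {\em second kind} if $da\wedge\omega_j=0$. Every $1$-form is a sum of one of each kind, since the Poisson equation $dd^c\varphi\wedge\omega_j=da\wedge\omega_j$ is solvable. Corollary \ref{suff} therefore provides a sufficient coupling $T=T_N+T_X$, where the forms in $T_N$ are supported on $N$, and each form in $T_X$ is supported on a single $X_j$ and is of one of the two kinds. We will show that $T_X$ can be scaled down to zero.

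Let $\Phi$ be $(T_N+tT_X)$-harmonic, with $\|\Phi\|=1$ and $0\le t\le1$. On $X_j$, write $\Phi=\alpha+\beta$ and $A=A_0+i(d^c\varphi+a'')$, where $a''$ collects the terms of the second kind. Since $\nabla_A$ preserves the splitting of $\VV_+$, the only effect of replacing $\beta$ by $-\beta$ on the right side of (\ref{wb}) is to reverse $\sigma''$. The forms $\rho$ and $dd^c\varphi$ have type $(1,1)$. Subtracting the two identities on $X_j$ therefore gives
$$-\|D_A(\alpha-\beta)\|^2=2\int\sigma''\wedge da''=2t\sum\Big(\int\sigma(\Phi)\wedge da_i\Big)^2 ,$$
where the sum runs over the forms of the second kind on $X_j$.

Both sides must vanish, so $a''=0$ and $D_A\alpha=D_A\beta=0$. The connection $A_0+id^c\varphi$ replaces $\bar\partial$ by $e^{\varphi/2}\,\bar\partial\,e^{-\varphi/2}$. Hence
$$\alpha=e^{\varphi/2}z,\qquad\beta=e^{-\varphi/2}w,\qquad z\in\CC,\quad w\in\HH^{0,2}.$$
Now (\ref{hj}) equals $(\|\alpha\|^2-\|\beta\|^2,\bar zw)$, which vanishes only if $\alpha=\beta=0$.

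A zero of $f_{T_N+tT_X}$ would thus be supported on $N$, and so would also be a zero of $f_T$. There is none, and therefore $f_{T_N}\in[Y]$. Finally, if $\Phi=(\Phi',x)$ is $T_N$-harmonic, its restriction to $\bigsqcup X_j$ is just $x\in\CC^d$, so $h(\sigma(\Phi))=q(x)$. We may thus deform the second component of $f_{T_N}$ linearly to $q(x)$ without creating zeros. The result is a model.
\end{proof}

We next pass from the disjoint union to the connected sum. Choose disjoint balls $B_j\subset X_j$ and $B_j'\subset N$, for $j=1,\dots,m$. Take a background on $Y$ in which each boundary sphere has a {\em neck} around it, isometric to the unit cylinder $S^3\times[-1,1]$. Arrange that $A_0$ is flat on the necks, and that $\theta_1,\dots,\theta_b$ vanish on the necks and the balls.

Identify the two necks with index $j$, along with their orientations, spinor bundles and connections, so that $B_j$ lies to the right and $B_j'$ to the left. Cutting each pair of necks at $t=0$ and regluing crosswise produces
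$$Y'=M\sqcup S^4\sqcup\dots\sqcup S^4 ,$$
with $m$ spheres. This manifold inherits a spin$^c$ structure and a background. Its Chern class is $\kappa+\varepsilon$, where $\kappa=\sum c_1(X_j)$.

\begin{prop}\label{sum}
There are isomorphisms between the spaces $E,F$ of $Y$ and those of $Y'$ under which $[Y]=[Y']$.
\end{prop}

\begin{proof}
Stretch the necks to $S^3\times[-R,R]$, and call the portions $|t|\le1$ their {\em middles}. Outside the middles, $Y$ and $Y'$ coincide. As $R\to\infty$, this common part exhausts a manifold $Z$ with cylindrical ends. Conformally, $Z$ is the complement of finitely many points in a closed manifold $\hat Z$, which is the disjoint union of $Y$ and $2m$ spheres. Let $K\subset Z$ be the compact part outside the necks.

Choose compactly supported $1$-forms $a_i$ on $Z$ so that the $da_i$ are uniformly dense in $d\,\Omega^1_c(Z)$. Put $T_n=n\sum_{i\le n}a_i\otimes a_i$, and choose $R=R_n\to\infty$ so that $a_1,\dots,a_n$ are supported outside the middles. Then $T_n$ is a coupling on both $Y$ and $Y'$.

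Let $U:[0,1]\to U(2)$ be a smooth path from the identity to the matrix which exchanges the two coordinates. Let $\chi:[-1,1]\to[0,1]$ be smooth, equal to $0$ near $-1$ and to $1$ near $1$. Over two paired middles, a spinor on $Y$ is a pair of spinors on $S^3\times[-1,1]$, so the matrix $U_\tau(t)=U(\tau\chi(t))$ acts on it for each $\tau\in[0,1]$. On the middles, replace $\nabla_A$ and $D_A$ by $U_\tau^{-1}\nabla_AU_\tau$ and $U_\tau^{-1}D_AU_\tau$. These agree with the original operators near $t=\pm1$, so we may leave the operators unchanged elsewhere.

This defines a path of maps $f^\tau_{T_n}$ in which only $\ell$ varies, by a term of order zero. It begins at the map $f_{T_n}$ of $Y$. Multiplication by $U_1$ on the middles turns spinors on $Y$ into spinors on $Y'$, and identifies $f^1_{T_n}$ with the map $f_{T_n}$ of $Y'$. Because $U_\tau$ is unitary, (\ref{wb}) and (\ref{key}) hold for every $\tau$.

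It remains to show, for large $n$, that $T_n$ is sufficient on both $Y$ and $Y'$, and that no $f^\tau_{T_n}$ has a zero. If not, then for infinitely many $n$ we have a zero $\Phi_n$, with $\|\Phi_n\|=1$, either of some $f^\tau_{T_n}$ or of some $f_{T'}$ on $Y$ or $Y'$ with $T'\ge T_n$. On the necks, $s=6$ and $\rho=0$. In every case, (\ref{key}) therefore gives
$$\|\nabla_A\Phi_n\|^2+\frac32+n\sum_{i\le n}\Big(\int\sigma(\Phi_n)\wedge da_i\Big)^2\le C\int_K|\Phi_n|^2d\mu\le C,$$
where $C$ depends only on the background on $K$.

Apply the argument of Proposition \ref{limit} on compact subsets of $Z$. A subsequence of $\sigma(\Phi_n)$ converges in $L^1_{loc}$ to a self-dual form $\sigma$, with $h(\sigma)=0$ and with $\int\sigma\wedge da=0$ for all compactly supported $a$. By Fatou's lemma, $\sigma\in L^1(Z)$. Moreover $\sigma\ne0$, since $\int_K|\Phi_n|^2d\mu\ge3/(2C)$.

A smooth form on $\hat Z$ is bounded in the cylindrical metric. In particular, $\sigma$ is integrable on $\hat Z$. If $a$ is a smooth $1$-form on $\hat Z$, and $\chi_k\to1$ are cut-off functions on $Z$ with uniformly bounded gradients, then dominated convergence gives
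$$\int\sigma\wedge da=\lim_{k\to\infty}\int\sigma\wedge d(\chi_ka)=0 .$$
So $\sigma$ is weakly closed and self-dual on $\hat Z$, and hence is harmonic. But $\theta_1,\dots,\theta_b$ span a maximal positive subspace of $H^2(\hat Z,\RR)=H^2(Y,\RR)$, so $h(\sigma)=0$ forces $\sigma=0$. This is a contradiction.
\end{proof}

\section{Scalar Curvature Estimates}

The preceding results combine to give a bound valid for all metrics.

\begin{prop}\label{ineq}
For every metric $g$ on $M$ and every non-zero $\omega\in\HH^+_g$,
$$\int_Ms|\omega|\,d\mu\le4\pi\sqrt2\;\kappa\cdot[\omega].$$
\end{prop}

\begin{proof}
Extend $g$ to a background on $Y'$. The extra spheres carry no harmonic $2$-forms. Let $T_n$ be an exhausting sequence. By Corollary \ref{suff}, $f_{T_n}\in[Y']$ for large $n$, and by Propositions \ref{kahler} and \ref{sum} this class contains a model. Proposition \ref{rays} thus provides $T_n$-harmonic spinors $\Phi_n$ for which $h(\sigma(\Phi_n))$ is a positive multiple of $h(\omega)$. Rescale them so that $\|\Phi_n\|=1$.

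Since $h$ is injective on $\HH^+_g$, the limit $\sigma$ of Proposition \ref{limit} is a positive multiple of $\omega$. Hence
$$\int_Ms|\omega|\,d\mu\le4\pi\sqrt2\;(\kappa+\varepsilon)\cdot[\omega].$$
The conjugate spin$^c$ structure on $N$ gives the same inequality with $-\varepsilon$ in place of $\varepsilon$. Average the two.
\end{proof}

To see that the resulting bound on $\YY(M)$ is sharp, we use the same two constructions of metrics as \cite{il}.
\begin{itemize}
\item A minimal K\"ahler surface $X$ with $p_g>0$ has $c_1^2(X)\ge0$ and $\YY(X)\ge-4\pi\sqrt{2c_1^2(X)}$. This is the constructive half of LeBrun's calculation \cite{lno,lky}.
\item With $\YY_-=\min(\YY,0)$, closed $4$-manifolds satisfy Kobayashi's inequality \cite{kob}
$$\YY_-(M_1\#M_2)^2\le\YY_-(M_1)^2+\YY_-(M_2)^2 .$$
\end{itemize}

\begin{proof}[Proof of Theorem \ref{A}]
We have $\kappa^2=\sum c_1^2(X_j)\ge0$ and $\YY_-(N)=0$. The two facts above therefore give $\YY(M)\ge-4\pi\sqrt{2\kappa^2}$.

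Conversely, let $g$ be a unit-volume Yamabe minimizer in any conformal class on $M$, so that $s$ is constant. Let $\kappa^+$ be the self-dual part of $\kappa$. Choose $\omega\in\HH^+_g$ with $\|\omega\|=1$ and
$$\kappa\cdot[\omega]=-\sqrt{(\kappa^+)^2}\le-\sqrt{\kappa^2}.$$
Proposition \ref{ineq} gives $s\int|\omega|\,d\mu\le-4\pi\sqrt{2\kappa^2}$, while $0<\int|\omega|\,d\mu\le1$ by the Cauchy--Schwarz inequality. Thus $s\le-4\pi\sqrt{2\kappa^2}$. Taking the supremum over conformal classes completes the proof.
\end{proof}

\section{The Remaining Case}

Suppose now that $m=4$ and $\sum b_+(X_j)\equiv4\bmod16$, or equivalently that $d\equiv4\bmod8$. Then (\ref{pont}) no longer conflicts with fact (ii), and the conclusion of Proposition \ref{finite} fails. Nothing in this section is used in the proof of Theorem \ref{A}.

\begin{prop}\label{null}
If $m=4$, $d\equiv4\bmod8$, and $n$ is large, then $\gamma_0$ is homotopic to the constant $(0,-v_0)$ through nowhere-zero equivariant maps.
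\end{prop}

\begin{proof}
We reverse the proof of Proposition \ref{finite}. Since $\Omega_3^{spin}=0$, the framed torus $\Sigma$ has a connected spin null-bordism $W$. By (ii),
$$p_1(W,\Sigma)\equiv24\equiv6d\bmod48 .$$
Connected sum with a suitably oriented $K3$ changes $p_1$ by $\pm48$, so we may arrange that $p_1(W,\Sigma)=6d$. Now add one summand $S^2\times S^2$, and let $\lambda\in H^2(W,\Sigma)$ be the class $(1,3)$ on this summand. Then $\lambda^2=6$, and (\ref{pont}) holds.

Represent $\lambda$ by a map $(W,\Sigma)\to(\PP,\mathbb A)$ extending the inclusion of $\Sigma$. Stable spin bundles over $W/\Sigma$ are determined by $p_1$, because $BSpin$ is $3$-connected, $p_1$ is injective on $\pi_4(BSpin)$, and $H^4(W,\Sigma)=\ZZ$. The given stable isomorphism $TW\cong dH$ over $\Sigma$ therefore extends over $W$. For large $n$, general position then embeds $W$ in $\PP\times[0,1)$, with normal bundle identified with $\bar\xi$, extending the data which $\gamma_0$ induces along $\Sigma$.

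The sphere bundle of $\xi$ is the fiberwise one-point compactification of $\bar\xi$, with $v_0$ as origin and $-v_0$ at infinity. The Pontryagin--Thom collapse onto a tubular neighborhood of $W$ gives a section of it over $\PP\times[0,1]$. At time $1$ this section is $-v_0$. At time $0$ it has the same transverse preimage of $v_0$ as $\gamma_0/|\gamma_0|$, with the same normal data, and so is homotopic to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By \cite[Proposition 3.4]{bf}, the Bauer--Furuta invariant of $X_j$ lies in the stable cohomotopy group $\pi^{2r_j}(\CC\PP_{r_j})\cong\ZZ$. There it is identified with the Seiberg--Witten invariant, which is $\pm1$ for the canonical structure and its conjugate \cite{witten}. The map $\CC\PP_{r_j}\to S^{2r_j}$ induced by $q_j$ has degree $\pm1$, so the invariant is $\pm[q_j]$.

By the connected sum formula \cite[Theorem 1.1]{bauer}, the invariant of $M$ is the smash product of $\pm[q]$ with the invariant of $N$. Coning off the homotopy of Proposition \ref{null} deforms $\mathrm{id}_{\CC^n}\times q$, properly and equivariantly, to a map which omits the fixed point $(0,v_0)$. Hence $[q]=0$.
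\end{proof}

This agrees with \cite[Lemma 3.5]{bf}. The invariant of a sum of four surfaces is the image of $\eta^3$, which is $12$ times a generator of $\pi_3^s$, in a cyclic quotient of order $\gcd(24,d)$. It survives exactly when $8$ divides $d$, that is, when $b_+=2d-4\equiv12\bmod16$.

\end{document}
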